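\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{{\cal F}}
\newcommand{\coind}{{\rm coind}}
\newcommand{\cd}{{\rm cd}}
\newcommand{\KG}{{\rm KG}}
\newcommand{\qed}{\hfill$\Box$}

\title{Colorful subgraphs from the definition of the coindex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the colorful $K_{l,m}$-theorem of Simonyi and Tardos in a few lines,
directly from the definition of the coindex. The proof quotes no theorem, not
even that of Borsuk and Ulam. The same construction, together with one
application of the Borsuk--Ulam theorem, gives a short proof of their
generalization of Dol'nikov's theorem.
\end{abstract}

\section{Introduction}

Ever since Lov\'asz \cite{Lov} settled Kneser's conjecture, the Borsuk--Ulam
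theorem has been a standard source of lower bounds on the chromatic number;
see Matou\v{s}ek's book \cite{Mat}. Its refinements by Tucker \cite{Tuc},
Ky Fan \cite{Fan} and Bacon \cite{Bac} also force multicolored subgraphs to
appear. A central result of this kind is the colorful $K_{l,m}$-theorem of
Simonyi and Tardos \cite{ST07}. It concerns graphs $G$ for which the bound
given by the coindex of the box complex $B_0(G)$ is tight. However the colors
of an optimal coloring of such a graph are split into two groups, some
complete bipartite subgraph carries the first group on one side and the second
on the other.

The original proof builds a cover of the sphere and applies the Bacon--Tucker
theorem, after adapting that theorem twice. Simonyi, Tardif and Zsb\'an
\cite{STZ}, and then Alishahi, Hajiabolhassan and Meunier \cite{AHM}, extended
the result to the index and the cross-index of the complex
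${\rm Hom}(K_2,G)$. To recover the original statement from these extensions
one needs the Borsuk--Ulam theorem and a comparison between the two complexes;
see the survey \cite{DM}. The shortest route we know from the literature uses
the fact that an odd self-map of a sphere is onto, which is another form of
the Borsuk--Ulam theorem. The relevant case of Ky Fan's lemma is proved in this
way in \cite{DGMM} and \cite{FW1}.

The aim of this note is to show that none of these tools is needed. In
Section~\ref{klm} we write down a map which, if the required subgraph were
missing, would show that the coindex is larger than assumed. That is the whole
proof.

In Section~\ref{dol} we treat the other theorem of \cite{ST07}, a
generalization of Dol'nikov's theorem \cite{Dol}. This one contains the
Lov\'asz--Kneser theorem, and here we do use the Borsuk--Ulam theorem, once and
in its basic form. The last subsection gives a similar proof of the extension,
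also from \cite{ST07}, of a result of Spencer and Su.

\section{The colorful $K_{l,m}$-theorem}\label{klm}

\subsection{Preliminaries}

We write $[t]=\{1,\dots,t\}$, and $S^h$ is the unit sphere of $\R^{h+1}$. A map
$f$ is {\em odd} if it is continuous and $f(-x)=-f(x)$ for all $x$. Graphs may
be infinite.

The box complex $B_0(G)$ of \cite{MZ} has vertex set $V(G)\times\{1,2\}$. Its
simplices are the sets $(S\times\{1\})\cup(T\times\{2\})$, where $S$ and $T$ are
disjoint, finite, possibly empty subsets of $V(G)$, and each vertex of $S$ is
adjacent to each vertex of $T$. We record a point of such a simplex by its
barycentric coordinates, taken with a plus sign on $S$ and a minus sign on $T$.
Thus a point of the body $\|B_0(G)\|$ is a finitely supported function
$w:V(G)\to\R$ with $\sum_v|w(v)|=1$ such that
\begin{equation}\label{adj}
w(u)>0>w(v)\quad\Longrightarrow\quad uv\in E(G).
\end{equation}
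The usual involution, which exchanges $S$ and $T$, becomes $w\mapsto -w$. For
any $U\subseteq V(G)$ the sum $\sum_{v\in U}w(v)$ is affine on each simplex,
and so is continuous in $w$.

\begin{defi}
The coindex $\coind(B_0(G))$ is the largest $h$ for which there is an odd map
$S^h\to\|B_0(G)\|$.
\end{defi}

\subsection{The theorem and its proof}

\begin{thm}[\cite{ST07}]\label{main}
Suppose that $\chi(G)=\coind(B_0(G))+1=t$. For every proper coloring
$c:V(G)\to[t]$ and every partition of $[t]$ into two sets $A$ and $B$, the
graph $G$ has a complete bipartite subgraph with sides $L$ and $M$ such that
$|L|=|A|$, $|M|=|B|$, $c(L)=A$ and $c(M)=B$.
\end{thm}

\noindent{\bf Proof.}
Take an odd map $g:S^{t-1}\to\|B_0(G)\|$, written $x\mapsto g_x$, and define
an odd map $f:S^{t-1}\to\R^t$ by summing over the color classes:
\begin{equation}\label{sum}
f_i(x)=\sum_{v:\,c(v)=i}g_x(v).
\end{equation}
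As $c$ is proper, (\ref{adj}) shows that no such sum has terms of both signs.
Hence $f(x)\ne0$. Extend $f$ by $f(\lambda x)=\lambda f(x)$, $\lambda\ge0$, to
an odd map $\R^t\to\R^t$ that vanishes only at the origin.

Let $a\in\R^t$ have $a_i=1$ for $i\in A$ and $a_i=-1$ for $i\in B$. On
$S^t\subset\R^t\times\R$ consider the odd map
$$\Phi:S^t\to\R^t,\qquad \Phi(x,s)=f(x)-sa.$$
It has a zero. Otherwise $g\circ(\Phi/|\Phi|)$ would be an odd map
$S^t\to\|B_0(G)\|$, whereas the coindex is $t-1$.

So $f(x)=sa$ for some $(x,s)\in S^t$. If one of $x$ and $s$ vanished, so would
the other; hence neither does. Negating both if necessary, assume $s>0$. Then
the function $g_{x/|x|}$ has a positive sum on each color class in $A$ and a
negative sum on each color class in $B$. Form $L$ by choosing a vertex of
positive value from each class in $A$, and $M$ by choosing a vertex of negative
value from each class in $B$. By (\ref{adj}), every vertex of $L$ is adjacent
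to every vertex of $M$. \qed

\subsection{The role of the Borsuk--Ulam theorem}

The proof above did not use the following result, which we need from now on.

\medskip\noindent
{\bf Borsuk--Ulam theorem} (\cite{Bor}, see also \cite{Mat}).
{\it Every odd map $S^h\to\R^h$ has a zero.}

\medskip\noindent{\it Remark 1.}
Theorem~\ref{main} assumes the exact value of the coindex, and we used both
halves of this assumption: $S^{t-1}$ has an odd map to $\|B_0(G)\|$ and $S^t$
has none. To verify the second half for a particular graph one still needs the
Borsuk--Ulam theorem, so we do not obtain a topology-free proof of Kneser's
conjecture.

Suppose that one is given only the map $g$ and a proper $t$-coloring, as is
usual in applications. Then the Borsuk--Ulam theorem supplies the zero of
$\Phi$ at once, and the rest of the proof is unchanged. In this form the
statement itself implies the Borsuk--Ulam theorem. Indeed, it rules out an odd
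map $S^{t-1}\to\|B_0(K_{t-1})\|\cong S^{t-2}$, since $K_{t-1}$ has no subgraph
on $t$ vertices. \hfill$\Diamond$

\medskip\noindent{\it Remark 2.}
The map (\ref{sum}) is standard. It is $g$ followed by the map
$B_0(G)\to B_0(K_t)$ induced by the coloring \cite{MZ}. Showing that a map to a
sphere cannot miss a prescribed face is also a known strategy, cf.\
\cite{STZ,DGMM,FW1}. Raising the dimension of an equivariant map and then
composing is an old device, cf.\ Dold \cite{Dold}. The argument of \cite{AHM}
likewise ends by contradicting the definition of an invariant, in that case the
minimality of the cross-index. The step we have not found elsewhere is to feed
$\Phi$ back into $g$, so that the maximality of the coindex takes the place of
every topological theorem. We do not reprove the extensions in
\cite{STZ,AHM}. \hfill$\Diamond$

\section{The generalization of Dol'nikov's theorem}\label{dol}

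Let $\F$ be a family of nonempty subsets of a finite set, which we take to be
$[n]$. The general Kneser graph $\KG(\F)$ has vertex set $\F$, with two sets
adjacent when they are disjoint. The $2$-colorability defect $\cd_2(\F)$ is the
least number of points that must be removed from $[n]$ so that the rest can be
split into two parts, neither containing a member of $\F$.

\begin{thm}[\cite{ST07}]\label{gdol}
Let $r=\cd_2(\F)$. For every $m$ and every proper coloring $c$ of $\KG(\F)$ with
colors from $[m]$, there is a subgraph
$K_{\lceil r/2\rceil,\lfloor r/2\rfloor}$ whose vertices have $r$ distinct
colors that, in increasing order, lie alternately on its two sides.
\end{thm}

The proof below merges two known ideas. One is the general position argument
of Greene \cite{Gre} and Matou\v{s}ek \cite{Mat}, which is turned into a system
of weights in \cite[Remark~2]{ST07}. The other is the use of the moment curve
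to obtain Ky Fan's alternation from the Borsuk--Ulam theorem, as in Musin
\cite{Mus} and Frick and Wellner \cite{FW2}; see Chornomaz \cite{Cho} for a
different derivation. Written with polynomials, the combination needs no
covers, triangulations or limits.

\medskip\noindent{\bf Proof of Theorem~\ref{gdol}.}
We may assume $r\ge1$. Identify $\R^r$ with the space of real polynomials of
degree less than $r$. For such a polynomial $p$, for $F\in\F$ and for
$i\in[m]$, put
$$w_p(F)=\prod_{j\in F}\max\{p(j),0\}-\prod_{j\in F}\max\{-p(j),0\},
\qquad f_i(p)=\sum_{F:\,c(F)=i}w_p(F).$$
These are odd functions of $p$. The weight $w_p(F)$ is positive exactly when
$p>0$ on $F$, and negative exactly when $p<0$ on $F$. So $w_p$ satisfies
(\ref{adj}) in $\KG(\F)$, and no sum $f_i(p)$ has terms of both signs. If
$p\ne0$, then $p$ has fewer than $\cd_2(\F)$ roots, so it has a constant nonzero
sign on some $F\in\F$. Hence $f(p)\ne0$ for $p\ne0$.

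The Borsuk--Ulam theorem gives a $p\in S^{r-1}$ with
\begin{equation}\label{mom}
\sum_{i=1}^m i^k f_i(p)=0\qquad(0\le k\le r-2).
\end{equation}
Suppose that the nonzero terms of $f_1(p),\dots,f_m(p)$ change sign at most
$r-2$ times. Placing one root at each change, we get a polynomial $q$ of degree
at most $r-2$ with $q(i)f_i(p)>0$ whenever $f_i(p)\ne0$. Then
$\sum_i q(i)f_i(p)>0$, contrary to (\ref{mom}).

Thus there are colors $i_1<\dots<i_r$ at which $f(p)$ is nonzero and alternates
in sign. For each of them choose a set of that color with nonzero weight. The
weights alternate as well, so by (\ref{adj}) these sets form the required
subgraph. \qed

\medskip\noindent{\it Remark 3.}
The Zig-zag theorem of \cite{ST06} has the same conclusion for any properly
$m$-colored graph $G$, with $t=\coind(B_0(G))+1$ in place of $r$. It too follows
from the definition of the coindex. Define $f:\R^t\to\R^m$ by (\ref{sum}) and
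extend it as before. The odd map
$$S^t\to\R^t,\qquad
(x,s)\mapsto\Big(\sum_i f_i(x),\ \sum_i i f_i(x),\ \dots,\
\sum_i i^{t-2}f_i(x),\ s\Big)$$
has a zero for the same reason as $\Phi$. At this zero $s=0$, so
$x\in S^{t-1}$ and $f(x)$ is a nonzero vector satisfying (\ref{mom}) with
$r=t$. Now count sign changes as above. \hfill$\Diamond$

\subsection{The partition property of Spencer and Su}

The same weights prove the last corollary of \cite{ST07} without any box
complex. It applies in particular to the usual Kneser graph, where $\F$
consists of all $k$-subsets of $[n]$, $n\ge2k$, and $\cd_2(\F)=n-2k+2$. For that
graph and for balanced partitions of the colors it is due to Spencer and Su;
see \cite{ST07}.

\begin{cor}[\cite{ST07}]
Let $c$ be a proper coloring of $\KG(\F)$ with colors from $[t]$, where
$t=\cd_2(\F)\ge1$, and let $A,B$ partition $[t]$. Then $[n]$ has a partition
$E_1,E_2$ such that the members of $\F$ contained in $E_1$ have exactly the
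colors in $A$, and those contained in $E_2$ have exactly the colors in $B$.
\end{cor}

\noindent{\bf Proof.}
Take $f$ from the proof of Theorem~\ref{gdol}, with $r=m=t$, and $a$ from the
proof of Theorem~\ref{main}. Apply the Borsuk--Ulam theorem to the $t-1$
functions $a_if_i-a_tf_t$, $i<t$. We get a $p\ne0$ for which all the numbers
$a_if_i(p)$ are equal. They are nonzero since $f(p)\ne0$, and after negating $p$
if necessary they are positive. Let $E_1=\{j\in[n]:p(j)>0\}$ and
$E_2=[n]\setminus E_1$. Every color of $A$ occurs inside $E_1$ and every color
of $B$ occurs inside $E_2$. No color occurs inside both, because $c$ is
proper. \qed

\end{document}
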